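\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the weak coupling formula for Wilson loops in $\Z_n$ lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forsstr\"om, Lenells, and Viklund found the leading order behavior of Wilson loop expectations in weakly coupled $\Z_n$ lattice gauge theory on $\Z^4$. We give a short proof of their theorem, with a smaller error term. An exact resampling identity, combined with a Peierls bound, treats loops of all lengths at once.
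\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Lattice gauge theories go back to Wegner~\cite{wegner} and Wilson~\cite{wilson}. They replace the connection of a Yang--Mills theory by random group elements on the edges of a lattice, and their basic observables, the Wilson loops, record the holonomy around closed paths. When the group is finite and the coupling is weak, curvature is rare, and one expects a loop to feel only the smallest excitations sitting on its own edges. Chatterjee~\cite{chatterjee} turned this picture into a theorem for the group $\Z_2$, and Forsstr\"om, Lenells, and Viklund~\cite{flv} did so for $\Z_n$. The aim of this note is to give a short, self-contained proof of the latter result.

\subsection{Lattice gauge theories with Wilson action}
We regard $\R^4$ as a cell complex whose cells are the closed unit cubes, of dimensions $0$ to $4$, with corners in $\Z^4$. The $2$-cells are called \emph{plaquettes}, and $B_N$ denotes the subcomplex $[-N,N]^4$.

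Fix $n\geq2$, put $G=\Z_n$, and let $\rho$ be a faithful one-dimensional representation of $G$. Thus $\rho$ is an isomorphism from $G$ onto the group of $n$th roots of unity. A \emph{spin configuration} on $B_N$ assigns an element $\sigma(e)\in G$ to each oriented edge $e$ of $B_N$, subject to $\sigma(-e)=-\sigma(e)$. For an oriented plaquette $p$, let $d\sigma(p)$ be the sum of $\sigma$ over the four oriented edges of its boundary. For $\beta\geq0$, the theory is the probability measure
\begin{equation}\label{eq:measure}
\mu_{N,\beta}(\sigma)\coloneqq Z_{N,\beta}^{-1}\exp\Bigl(\beta\sum_{p}\re\rho\bigl(d\sigma(p)\bigr)\Bigr),
\end{equation}
with expectation $\E_{N,\beta}$. As in~\cite{flv}, the sum runs over the oriented plaquettes of $B_N$, so each unit square contributes two equal terms.

\subsection{Main result}
A \emph{generalized loop} $\gamma$ is a finite non-empty set of oriented edges, never containing both $e$ and $-e$, such that equally many of its edges enter and leave each vertex. Equivalently, it is a non-zero $1$-cycle with coefficients in $\{-1,0,1\}$. An edge of $\gamma$ is a \emph{corner edge} if some plaquette contains both it and another edge of $\gamma$. We put
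\[
W_\gamma\coloneqq\rho\Bigl(\sum_{e\in\gamma}\sigma(e)\Bigr),\qquad
\langle W_\gamma\rangle_\beta\coloneqq\lim_{N\to\infty}\E_{N,\beta}[W_\gamma].
\]
The limit exists, see Section~\ref{sec:ginibre}. Finally, with $\xi\coloneqq1-\cos(2\pi/n)$, let
\[
\theta(\beta)\coloneqq\frac{\sum_{g\in G}\rho(g)e^{12\beta\re\rho(g)}}{\sum_{g\in G}e^{12\beta\re\rho(g)}},
\qquad
\lambda(\beta)\coloneqq\max_{g\neq0}e^{\beta(\re\rho(g)-1)}=e^{-\beta\xi}.
\]
The symmetry $g\mapsto-g$ shows that $\theta(\beta)$ is real, and clearly $\theta(\beta)\leq1$.

\begin{theorem}\label{thm:main}
There is a constant $K$, depending only on $n$, with the following property. If $\beta\geq0$ and $\gamma$ is a generalized loop with $\ell$ edges, of which $\ell_c$ are corner edges, then
\begin{equation}\label{eq:main}
\bigl|\langle W_\gamma\rangle_\beta-e^{-\ell(1-\theta(\beta))}\bigr|\leq K\Bigl[\frac{\ell_c}{\ell}+\lambda(\beta)^2\Bigr].
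\end{equation}
\end{theorem}

\begin{remark}
Theorem~1.1 of~\cite{flv} bounds the left-hand side of~\eqref{eq:main} by
\[
K'\bigl[\sqrt{\ell_c/\ell}+\lambda(\beta)^2\bigr]^{K''}
\]
for $\beta\geq\beta_0$, where $\beta_0$ is large and $K'$ and $K''\in(0,1)$ depend on $\beta_0$. Since $\ell_c\leq\ell$ and the bracket is at most $2$, Theorem~\ref{thm:main} gives this bound for every $\beta_0$ and every $K''\in(0,1]$, with $K'=2K$.
\end{remark}

\subsection{Outline of the proof}
Let $A$ be the random set of non-corner edges $e\in\gamma$ such that $d\sigma$ takes a common value $X_e$ on the six plaquettes around $e$, and let $R\coloneqq\sum_{e\in\gamma}\sigma(e)-\sum_{e\in A}X_e$. Averaging over the spins on $A$ gives the exact identity
\[
\E_{N,\beta}[W_\gamma]=\E_{N,\beta}\bigl[\theta^{|A|}\rho(R)\bigr],
\]
and convexity of $s\mapsto\theta^s$ turns it into
\begin{equation}\label{eq:key}
\bigl|\E_{N,\beta}[W_\gamma]-\theta^\ell\bigr|\leq\frac{\E_{N,\beta}\bigl[\ell-|A|\bigr]}{\ell}+2\theta^\ell\mu_{N,\beta}(R\neq0).
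\end{equation}
By a Peierls bound, both the first term and $\mu_{N,\beta}(R\neq0)/(\ell\lambda^{12})$ are $O(\ell_c/\ell+\lambda^2)$. Since $\ell\lambda^{12}\theta^\ell$ is bounded, the theorem follows.

\subsection{Relation to other work}
Most of our ingredients come from~\cite{chatterjee} and~\cite{flv}. Resampling the non-corner edges is Chatterjee's idea, and the set $A$ and the variables $X_e$ appear, in other notation, in~\cite{flv}. The Peierls argument of Lemma~\ref{lem:peierls} is that of~\cite{flv}, applied to connected vortices as in~\cite{chatterjee,cao}. Versions of the geometric Lemmas~\ref{lem:minimal} and~\ref{lem:surface} can be found in~\cite{chatterjee,cao,flv,fv}. We give short direct proofs of all three lemmas.

The simplification lies in~\eqref{eq:key}, which we have not seen elsewhere. In~\cite{chatterjee,flv} the remainder $R$ is discarded \emph{before} resampling, at a cost that grows with $\ell$. Long loops then need a second argument, which for $\Z_n$ rests on a lengthy analysis of the law of one spin given arbitrary neighboring spins. Interpolating between the two resulting bounds produces the exponent $K''$. Here $R$ is kept during the resampling, so its cost is damped by $\theta^\ell$, and both the second argument and the interpolation disappear. We also need neither the dual lattice nor a hierarchy of approximating observables.

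The other approaches that we know of go through cluster expansions, which are a classical tool in this setting~\cite{seiler}. Cao~\cite{cao} combines them with Stein's method and covers non-abelian finite groups as well. For $n=2$, Forsstr\"om and Viklund~\cite{fv} use them to expand $\log\langle W_\gamma\rangle_\beta$ at fixed large $\beta$, which is finer information than the additive estimate~\eqref{eq:main}. No expansion is used below. For extensions of the resampling method to the lattice Higgs model, see~\cite{flvhiggs,lines}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the standard facts that we quote. Section~\ref{sec:vortices} contains three lemmas on vortices, and Section~\ref{sec:wilson} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chains and forms}
A \emph{$k$-chain} is a finite integer combination of oriented $k$-cells, and $\partial$ is the usual boundary operator. A \emph{$k$-form} is a $G$-valued function $\omega$ on oriented $k$-cells that changes sign with the orientation. We extend it linearly to chains and put $d\omega(c)\coloneqq\omega(\partial c)$. The form is \emph{closed} if $d\omega=0$. Spin configurations are $1$-forms, and $d\sigma$ is closed. The \emph{support} of a $2$-form is the set of non-oriented plaquettes on which it is non-zero, and its \emph{size} is the number of these plaquettes. Distances are measured in the supremum norm.

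Cellular homology and cohomology are homotopy invariant~\cite[Sections~2.2 and~3.1]{hatcher}. We use two instances of this.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The complexes $B_N$ and $\R^4$ are contractible. So in each of them, every $1$-cycle and every $2$-cycle is a boundary, and every closed $2$-form equals $d\tau$ for some $1$-form $\tau$.
\item\label{T2} If $Q$ is an open four-dimensional cube with corners in $\Z^4$, then the subcomplex $\R^4\smallsetminus Q$ is homotopy equivalent to $S^3$. So every $1$-cycle in it bounds a $2$-chain in it.
\end{enumerate}

\subsection{Ginibre's inequality and the infinite volume limit}\label{sec:ginibre}
Let $\chi,\chi_1,\dots,\chi_k$ be characters of a finite abelian group, and consider the probability measure on this group proportional to $\exp(\sum_iJ_i\re\chi_i)$, where all $J_i\geq0$. By Ginibre's inequality~\cite[Proposition~3 and Example~4]{ginibre}, the expectation of $\re\chi$ is non-decreasing in each $J_i$.

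Apply this to the group of spin configurations on $B_{N+1}$, raising the couplings of the plaquettes not contained in $B_N$ from $0$ to $\beta$. It follows that $\E_{N,\beta}[W_\gamma]$, which is real by the symmetry $\sigma\mapsto-\sigma$, is non-decreasing in $N$ once $\gamma\subseteq B_N$. Hence $\langle W_\gamma\rangle_\beta$ exists. We make no further use of this inequality.

\subsection{Standing assumptions}\label{sec:standing}
Fix $\beta$ and $\gamma$, and write $\theta=\theta(\beta)$ and $\lambda=\lambda(\beta)$. The letter $C$ denotes constants that depend only on $n$. The left-hand side of~\eqref{eq:main} is at most $2$, so by taking $K\geq1600n$ we may assume that
\[
t\coloneqq400n\lambda^2\leq\tfrac12.
\]
Choose $M\geq3$ such that $B_M$ contains every plaquette that contains an edge of $\gamma$. By~\ref{T1}, there is a $2$-chain $q$ in $B_M$ with $\partial q=\gamma$. We fix such a $q$ and any $N>3M$, and write $\mu=\mu_{N,\beta}$ and $\E=\E_{N,\beta}$.

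\section{Vortices}\label{sec:vortices}

\subsection{Definition}
Call two distinct plaquettes \emph{adjacent} if they are faces of a common $3$-cell. A plaquette lies in four $3$-cells, so it is adjacent to $20$ others.

\begin{definition}
A \emph{vortex} of a spin configuration $\sigma$ is a $2$-form that agrees with $d\sigma$ on one connected component of the support of $d\sigma$ and vanishes elsewhere. A vortex of size $m$ is \emph{near $\gamma$} if some vertex of its support is within distance $m$ of a vertex of $\gamma$.
\end{definition}

The faces of a $3$-cell on which $d\sigma\neq0$ all belong to one component, so every vortex is closed on $B_N$. Also, $d\sigma$ is the sum of the vortices of $\sigma$, whence
\begin{equation}\label{eq:stokes}
\sigma(\gamma)=d\sigma(q)=\sum_{\nu\text{ vortex of }\sigma}\nu(q).
\end{equation}
Any two vertices of adjacent plaquettes are within distance $1$, so the support of a vortex of size $m$ has diameter at most $m$.

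\subsection{Minimal vortices}
For an oriented edge $e$, let $P(e)$ be the set of the six plaquettes containing $e$, each oriented so that $e$ has coefficient $+1$ in its boundary. They are the squares $e+[0,1]v$, where $v$ is a unit lattice vector orthogonal to $e$. Two of them are adjacent if their vectors $v$ are orthogonal, so $P(e)$ is connected.

For $g\in G$, let $\nu_{e,g}\coloneqq d\tau$, where the $1$-form $\tau$ equals $\pm g$ on $\pm e$ and vanishes on all other edges. Then $\nu_{e,g}$ equals $g$ on $P(e)$ and vanishes on the plaquettes not containing $e$. Moreover, $\nu_{e,g}=\nu_{-e,-g}$, and since $\nu_{e,g}(q)=\tau(\gamma)$,
\begin{equation}\label{eq:flux}
\nu_{e,g}(q)=g\quad\text{if }e\in\gamma,\qquad\nu_{e,g}(q)=0\quad\text{if }e,-e\notin\gamma.
\end{equation}

\begin{lemma}\label{lem:minimal}
A non-zero closed $2$-form $\nu$ on the complex $\R^4$ has size at least $6$. If the size is $6$, then $\nu=\nu_{e,g}$ for some $e$ and $g$.
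\end{lemma}

\begin{proof}
We may assume that the support $S$ of $\nu$ is finite and contains a plaquette $p$ in the plane $\Pi=\R^2\times\{(0,0)\}$. Since $\nu$ is closed, it sums to zero over the boundary of the box $[-L,L]^2\times[0,L]\times\{0\}$. For large $L$, only the side of this box lying in $\Pi$ contains plaquettes of $S$. Hence $S$ has a second plaquette $p'$ in $\Pi$.

Let $v$ be one of the four unit lattice vectors orthogonal to $\Pi$. Since $\nu$ is closed, the $3$-cell $p+[0,1]v$ has a face $p_v\neq p$ in $S$. This face lies in $H_v\coloneqq\Pi+[0,\infty)v$ but not in $\Pi$. Two different sets $H_v$ meet only in $\Pi$, so $p$, $p'$, and the four $p_v$ are six distinct elements of $S$.

Suppose that there are no others. The $3$-cell $p'+[0,1]v$ also has a face in $S$ that lies in $H_v$ but not in $\Pi$, and this face can only be $p_v$. Thus $p_v\subseteq(p\cap p')+[0,1]v$, which forces $p\cap p'$ to be an edge $e$ and $p_v=e+[0,1]v$. So $S$ consists of the six plaquettes containing $e$. Orient $e$, and choose $g$ such that $\nu-\nu_{e,g}$ vanishes on $p$. This difference is closed and has size at most $5$, so it is zero by the first part.
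\end{proof}

\subsection{Distribution of vortices}

\begin{lemma}\label{lem:peierls}
For every plaquette $p$ of $B_N$ and every $m\geq1$, the probability that $p$ lies in the support of a vortex of size $m$ is at most $t^m$.
\end{lemma}

\begin{proof}
Fix a closed $2$-form $\nu$ on $B_N$ of size $m$, and write $\nu=d\tau$ by~\ref{T1}. If $\nu$ is a vortex of $\sigma$, then $d(\sigma-\tau)$ vanishes on the support of $\nu$ and agrees with $d\sigma$ elsewhere. By~\eqref{eq:measure}, this gives $\mu(\sigma)\leq\lambda^{2m}\mu(\sigma-\tau)$. Summing over these $\sigma$, we see that $\nu$ is a vortex with probability at most $\lambda^{2m}$.

A connected set of $m$ plaquettes containing $p$ is the range of a walk of $2(m-1)$ steps from $p$, obtained by going around a spanning tree. So there are at most $20^{2m}$ such sets, and each is the support of at most $n^m$ forms. A union bound finishes the proof.
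\end{proof}

\subsection{Vortices and oriented surfaces}

\begin{lemma}\label{lem:surface}
Let $\nu$ be a vortex of size $m$ with $\nu(q)\neq0$. Then $\nu$ is near $\gamma$. If $m\leq6$, then $\nu=\nu_{e,g}$ for some $e\in\gamma$ and $g\neq0$.
\end{lemma}

\begin{proof}
The support of $\nu$ contains a plaquette of $q$. Let $x\in B_M$ be a vertex of this plaquette. If $m>2M$, then $\nu$ is near $\gamma$ because $\gamma\subseteq B_M$, and there is nothing more to prove as $2M\geq6$.

Assume that $m\leq2M$. Then the support of $\nu$ lies in $B_{3M}\subseteq B_{N-1}$, so $\nu$, extended by zero, is closed on all of $\R^4$. Its support also lies in the open cube $Q=x+(-m-1,m+1)^4$. If $\nu$ were not near $\gamma$, then $\gamma$ would lie in $\R^4\smallsetminus Q$, and by~\ref{T2} it would bound a $2$-chain $q'$ there. By~\ref{T1}, $q-q'=\partial c$ for a $3$-chain $c$. This gives $\nu(q)=\nu(q')+d\nu(c)=0$, a contradiction.

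The last claim follows from Lemma~\ref{lem:minimal} and~\eqref{eq:flux}, after replacing $(e,g)$ by $(-e,-g)$ if necessary.
\end{proof}

\section{The expected value of a Wilson loop}\label{sec:wilson}

Let $\gamma_1$ be the set of non-corner edges of $\gamma$. Let $A$ be the set of $e\in\gamma_1$ for which $d\sigma$ is constant on $P(e)$, and let $X_e$ denote this constant. Define
\[
R\coloneqq\sigma(\gamma)-\sum_{e\in A}X_e.
\]

\subsection{A resampling identity}

\begin{proposition}\label{prop:identity}
We have $\E[W_\gamma]=\E\bigl[\theta^{|A|}\rho(R)\bigr]$.
\end{proposition}

\begin{proof}
Condition on the spins of all edges outside $\pm\gamma_1$, and let $\E'$ be the conditional expectation. For $e\in\gamma_1$ and $p\in P(e)$, write $d\sigma(p)=\sigma(e)+s_p$. As $p$ contains no other edge of $\gamma$, the value $s_p$ is fixed by the conditioning. For the same reason, the spins $(\sigma(e))_{e\in\gamma_1}$ are conditionally independent, and $\sigma(e)=g$ has conditional probability proportional to
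\[
\prod_{p\in P(e)}e^{2\beta\re\rho(g+s_p)}.
\]
An edge $e\in\gamma_1$ belongs to $A$ exactly when its six values $s_p$ have a common value $s_e$. So $A$ is fixed by the conditioning as well. For $e\in A$, the variable $X_e=\sigma(e)+s_e$ equals $g$ with conditional probability proportional to $e^{12\beta\re\rho(g)}$, and therefore $\E'[\rho(X_e)]=\theta$. Finally,
\[
R=\sum_{e\in\gamma\smallsetminus A}\sigma(e)-\sum_{e\in A}s_e
\]
does not involve the spins on $A$. Thus $R$ and the variables $X_e$, $e\in A$, are conditionally independent, and
\[
\E'[W_\gamma]=\E'\Bigl[\rho(R)\prod_{e\in A}\rho(X_e)\Bigr]=\theta^{|A|}\,\E'[\rho(R)].
\]
Taking expectations gives the claim.
\end{proof}

\subsection{The error terms}

\begin{proposition}\label{prop:errors}
We have
\[
\E\bigl[\ell-|A|\bigr]\leq\ell_c+C\ell\lambda^2
\qquad\text{and}\qquad
\mu(R\neq0)\leq C\bigl(\ell_c\lambda^{12}+\ell\lambda^{14}\bigr).
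\]
\end{proposition}

\begin{proof}
If $e\in\gamma_1\smallsetminus A$, then some plaquette of $P(e)$ lies in the support of a vortex. By Lemma~\ref{lem:peierls}, this has probability at most $6\sum_{m\geq1}t^m\leq12t$, which proves the first bound.

For the second, let $\mathcal B$ be the event that at least one of the following occurs:
\begin{enumerate}[label=(\alph*)]
\item\label{bad:a} a corner edge of $\gamma$ lies on a plaquette in the support of a vortex of size $6$;
\item\label{bad:b} a vortex of size at least $7$ is near $\gamma$.
\end{enumerate}
The loop has at most $\ell$ vertices, and each vertex of $\Z^4$ lies on $24$ plaquettes. So at most $24\ell(2m+1)^4$ plaquettes have a vertex within distance $m$ of a vertex of $\gamma$. Lemma~\ref{lem:peierls} and $t\leq1/2$ give
\[
\mu(\mathcal B)\leq6\ell_ct^6+24\ell\sum_{m\geq7}(2m+1)^4t^m\leq C\bigl(\ell_c\lambda^{12}+\ell\lambda^{14}\bigr).
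\]

It remains to show that $R=0$ if $\mathcal B$ does not occur. Let $\nu$ be a vortex with $\nu(q)\neq0$. Since~\ref{bad:b} fails, Lemma~\ref{lem:surface} shows that $\nu=\nu_{e,g}$ with $e\in\gamma$ and $g\neq0$. Since~\ref{bad:a} fails, $e\in\gamma_1$. Hence $e\in A$ and $X_e=g$.

Conversely, let $e\in A$ with $X_e\neq0$. The connected set $P(e)$ lies in the support of a single vortex, which is near $\gamma$. Since~\ref{bad:b} fails, this support contains no further plaquette, so the vortex is $\nu_{e,X_e}$.

By~\eqref{eq:flux}, the non-zero terms of the sum in~\eqref{eq:stokes} are therefore exactly the non-zero values $X_e$, one for each such $e\in A$. Thus $\sigma(\gamma)=\sum_{e\in A}X_e$, that is, $R=0$.
\end{proof}

\subsection{Elementary bounds on \texorpdfstring{$\theta$}{theta}}

\begin{lemma}\label{lem:theta}
We have $\frac12\leq\theta\leq1$, $\ \ell\lambda^{12}\theta^\ell\leq C$, and $\bigl|\theta^\ell-e^{-\ell(1-\theta)}\bigr|\leq C\lambda^{12}$.
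\end{lemma}

\begin{proof}
Put $w(g)\coloneqq e^{12\beta(\re\rho(g)-1)}$, so that
\[
u\coloneqq1-\theta=\frac{\sum_g(1-\re\rho(g))\,w(g)}{\sum_gw(g)}.
\]
Here $w(0)=1$, while $w(g)\leq\lambda^{12}$ for $g\neq0$, with equality when $\re\rho(g)=1-\xi$. Hence
\[
\xi\lambda^{12}/n\leq u\leq2n\lambda^{12}\leq\tfrac12,
\]
where the last step uses $t\leq1/2$. Since $\theta\leq e^{-u}\leq\theta+u^2/2$ and $xe^{-x}\leq1$ for $x\geq0$, we obtain
\[
\ell\lambda^{12}\theta^\ell\leq\frac n\xi\,\ell ue^{-\ell u}\leq\frac n\xi
\qquad\text{and}\qquad
0\leq e^{-\ell u}-\theta^\ell\leq\ell e^{-(\ell-1)u}\,\frac{u^2}2\leq\frac{ue^u}2\leq2n\lambda^{12}.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $s\mapsto\theta^s$ is non-increasing and convex, and $0\leq|A|\leq\ell$. Therefore
\[
0\leq\theta^{|A|}-\theta^\ell\leq\frac{\ell-|A|}{\ell}\,(1-\theta^\ell)\leq\frac{\ell-|A|}{\ell}.
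\]
By Proposition~\ref{prop:identity},
\[
\E[W_\gamma]-\theta^\ell=\E\bigl[(\theta^{|A|}-\theta^\ell)\rho(R)\bigr]+\theta^\ell\,\E\bigl[\rho(R)-1\bigr].
\]
As $|\rho(R)|=1$ and $\rho(0)=1$, the last two displays prove~\eqref{eq:key}. Inserting Proposition~\ref{prop:errors} into~\eqref{eq:key} gives
\[
\bigl|\E[W_\gamma]-\theta^\ell\bigr|\leq\frac{\ell_c}{\ell}+C\lambda^2+C\ell\lambda^{12}\theta^\ell\Bigl[\frac{\ell_c}{\ell}+\lambda^2\Bigr].
\]
By Lemma~\ref{lem:theta}, it follows that
\[
\bigl|\E_{N,\beta}[W_\gamma]-e^{-\ell(1-\theta)}\bigr|\leq C\Bigl[\frac{\ell_c}{\ell}+\lambda^2\Bigr]
\]
for every $N>3M$. Letting $N\to\infty$ completes the proof.
\end{proof}

\end{document}
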